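\documentclass[a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[margin=2.5cm]{geometry}
\setlist[enumerate]{label=\roman*.}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\U}{\mathcal U}
\newcommand{\K}{\mathcal K}
\newcommand{\cc}{\mathbf c}
\newcommand{\lie}{\mathfrak g_{\le n}}
\newcommand{\Od}{\mathrm O_d(\R)}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\IIS}{IIS}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\rad}{rad}
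\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Moving frames for iterated integrals]{Moving frames for iterated integrals:\\ all curves and all linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Iterated integrals provide features for comparing curves up to linear transformations. Diehl, Preiß, Ruddy and Tapia built from them a moving frame that characterizes generic curves in $\R^d$ up to orthogonal maps and tree-like equivalence. We remove both the genericity assumption and the restriction on the group. We extend their normal form to every curve, and we construct a rational moving frame for $\GL_d(\R)$ at every path, of any roughness, whose tree-reduced trace spans $\R^d$. For an arbitrary matrix group we then determine exactly when two curves have the same signature invariants. This decides the Diehl--Reizenstein conjecture for every subgroup of $\SL_d(\R)$. For $\SL_d(\R)$ itself, the only exceptions are the curves that reduce into a hyperplane.
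\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A curve obtained from measurements is often known only up to a linear change of coordinates. This may be a rotation of the sensor or, for a planar contour seen from a distance, a general linear map. To compare such curves one wants features that ignore the change of coordinates and lose nothing else. Integrals are attractive for this purpose because they tolerate noise better than derivatives. In this work we determine how much of a curve is retained by the invariants of its \emph{iterated-integrals signature}, for every curve and every linear group.

The signature determines a path up to tree-like equivalence \cite{Che58,HL10,BGLY16}. In \cite{DR19} its linear invariants were described for several classical groups, and it was conjectured that the rotation invariants determine a curve up to rotations and tree-like equivalence. In \cite[Theorems 4.3 and 4.5]{DPRT20} the moving frame method of \cite{FO99} was applied to the first two levels of the log-signature, giving a normal form under $\Od$. It is defined on a Zariski-open set which contains no closed curve and no curve lying in a hyperplane.

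The same paper formulates the conjecture for all subgroups of $\SL_d(\R)$ \cite[Conjecture 4.6]{DPRT20}, and reports a proof for compact groups by Diehl, Lyons, Ni and Preiß. In \cite{Pre22}, Preiß announced a description of the orthogonal frame by a QR decomposition, and that the characterization by invariants fails for the special linear group. Stabilizers of the third level of the signature, for piecewise linear and polynomial paths, are studied in \cite{PSS19}. The link between hyperplanes and concise signature tensors is studied in \cite{GS24}.

We call a path \emph{full} if the trace of its tree-reduced representative spans $\R^d$. We show that every full path lies in the domain of a rational moving frame for $\GL_d(\R)$, read off from two consecutive levels of the signature (Theorem~\ref{thm:GL}). This frame decides equivalence under all linear groups at once. For the orthogonal group we extend the normal form of \cite{DPRT20} to every curve, full or not (Theorem~\ref{thm:O}).

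We then turn to invariants. For any $G\subset\GL_d(\R)$, two curves have the same $G$-invariants exactly when their \emph{cores}, obtained by at most $d$ projections and tree reductions, are isomorphic (Theorem~\ref{thm:core}). For $G\subset\SL_d(\R)$, the Diehl--Reizenstein conjecture holds for full paths if and only if $G$ is the stabilizer of a set of multilinear forms. This covers $\SL_d(\R)$, the symplectic and indefinite special orthogonal groups, and all reductive algebraic subgroups. It holds for all curves if and only if $G$ is compact (Theorem~\ref{thm:DR}). Our statements on full paths hold for weakly geometric $p$-rough paths with any $p\ge1$. Those on arbitrary curves hold for $p<2$ and fail for $p=2$.

For a non-compact group there are two obstacles. Invariants cannot distinguish an orbit from the orbits in its closure, and they cannot distinguish real orbits inside one complex orbit. The shuffle relations alone do not remove these obstacles (see Example~\ref{ex:rough}). We remove them for signatures of full paths by a cut-off argument and the Phragmén--Lindelöf principle. Testing a signature against localized one-forms is an idea from \cite{LQ13,BGLY16}, and exponential one-forms are used, for a different problem, in \cite{BGW25,Bog26}. The exclusion of complex symmetries has a precursor in \cite{BG19}, where scalar roots of unity are treated for curves of finite length by polynomial convexity.

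The paper is organized in the following way. Section~\ref{sec:prelim} fixes notation and states the results that we quote. Section~\ref{sec:complex} treats the action of $\GL_d(\C)$ and contains the analytic part of the argument. The moving frames are built in Section~\ref{sec:frames}, and the conjecture is decided in Section~\ref{sec:DR}. Section~\ref{sec:planar} gives planar examples showing the limits of the results, and Section~\ref{sec:discussion} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{The iterated-integrals signature}\label{ss:iis}

By a \textbf{rough path} $Z$ we mean a weakly geometric $p$-rough path in $\R^d$, for some $p\ge1$, defined on $[0,1]$ and starting at the origin \cite{FV10}. Its first level $t\mapsto Z_t\in\R^d$ is its \textbf{trace}. A \textbf{curve} is a rough path with $p<2$, that is, a continuous map of finite $p$-variation. This includes the absolutely continuous paths of \cite{DPRT20}.

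The \textbf{signature} is the sequence $\IIS(Z)=(1,S_1(Z),S_2(Z),\dots)$, where
\[
S_n(Z)=\int_{0<t_1<\dots<t_n<1}\mathrm dZ_{t_1}\otimes\dots\otimes\mathrm dZ_{t_n}\in(\R^d)^{\otimes n}.
\]
We write $\langle\IIS(Z),w\rangle$ for the coefficient of a word $w$ in the letters $1,\dots,d$. Linear maps act diagonally on tensors, and $\IIS(AZ)=A\cdot\IIS(Z)$. The \textbf{shuffle relations} read
\begin{equation}\label{eq:shuffle}
S_a(Z)\otimes S_b(Z)=\sum_\tau\tau\,S_{a+b}(Z),
\end{equation}
where $\tau$ runs over a set of permutations of the tensor factors that depends only on $a$ and $b$. The truncation of $\log\IIS(Z)$ at level $n$ lies in the free step-$n$ nilpotent Lie algebra $\lie$ over $\R^d$. We evaluate functions on $\lie$ at $Z$ through this truncation.

We write $Z\sim Y$ if $\IIS(Z)=\IIS(Y)$. A rough path is \textbf{reduced} if it is constant or if $t\mapsto\IIS(Z|_{[0,t]})$ is injective.

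\begin{theorem}[{\cite[Theorem 1.1 and Lemma 4.6]{BGLY16}}]\label{thm:BGLY}
A rough path has trivial signature if and only if it is tree-like, that is, it factors through a continuous loop in a real tree. For every $p$-rough path $Z$ there is a reduced $p$-rough path $Z^\red\sim Z$, unique up to increasing reparametrization.
\end{theorem}

\begin{lemma}\label{lem:image}
The image of the trace of $Z^\red$ is contained in the image of the trace of $Z$.
\end{lemma}
\begin{proof}
We may assume that $Z^\red$ is not constant. The concatenation of $Z^\red$ with the reversal of $Z$ factors through a loop $\gamma$ in a real tree, defined on $[0,2]$. If $\gamma(s)=\gamma(t)$ with $0\le s<t\le1$, then $Z^\red|_{[s,t]}$ is tree-like and has trivial signature, which contradicts reducedness. So $\gamma([0,1])$ is the arc from $\gamma(0)$ to $\gamma(1)$. It is contained in $\gamma([1,2])$, which joins the same two points.
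\end{proof}

\begin{definition}
The \textbf{span} of $Z$, written $\spn Z$, is the linear span of the trace of $Z^\red$. We call $Z$ \textbf{full} if $\spn Z=\R^d$.
\end{definition}

Invertible real matrices preserve fullness. If $Z$ is a curve, then $Z^\red$ is a full curve in the space $\spn Z$.

We use the following properties of rough integration \cite[Chapters 8--10, in particular Section 10.6]{FV10}. Let $Z$ be a $p$-rough path and $\varphi$ a smooth vector-valued one-form. Then $\int\varphi(Z)\,\mathrm dZ$ is a $p$-rough path that depends only on $\varphi$ near the trace. Its trace and its signature coefficients are the limits of those of $\int\varphi(Z^{(k)})\,\mathrm dZ^{(k)}$, where $Z^{(k)}$ is a sequence of curves of finite length that does not depend on $\varphi$. For an integer $N>p$, each signature coefficient is bounded as $\varphi$ ranges over a set that is bounded in the $C^N$ norm.

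\subsection{Invariants and covariants}\label{ss:inv}

A \textbf{form} of degree $n$ is a multilinear map $\omega\colon(\R^d)^n\to\R$. We put $\omega(Z)=\langle S_n(Z),\omega\rangle$. Contracting $S_{n+1}(Z)$ with $\omega$ in all factors except the $j$-th gives a vector $\omega^{[j]}(Z)\in\R^d$.

For a subgroup $G\subset\GL_d(\R)$, let $\Omega_G$ be the set of $G$-invariant forms of positive degree. It is closed under tensor products, permutations of arguments and linear combinations in each degree. We write
\[
Z\equiv_GY\quad\text{if}\quad\omega(Z)=\omega(Y)\text{ for all }\omega\in\Omega_G.
\]
The Diehl--Reizenstein conjecture for $G$ asserts that $Z\equiv_GY$ implies $Y\sim AZ$ for some $A\in G$.

A \textbf{determinant form} of \textbf{weight} $k\ge0$ arises from $\det^{\otimes k}$ by permuting the $kd$ arguments. For such $\omega$ we call $Z\mapsto\omega(Z)$ a \textbf{determinant invariant} and $Z\mapsto\omega^{[j]}(Z)$ a \textbf{determinant covariant}. They satisfy
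\begin{equation}\label{eq:weight}
\omega(AZ)=(\det A)^k\,\omega(Z),\qquad\omega^{[j]}(AZ)=(\det A)^kA\,\omega^{[j]}(Z).
\end{equation}
By \eqref{eq:shuffle}, the product of a determinant invariant of weight $k$ with a determinant invariant (or covariant) of weight $l$ is a linear combination of determinant invariants (or covariants) of weight $k+l$.

Replacing $\det$ by the Euclidean inner product defines \textbf{metric forms} and \textbf{metric covariants}. The latter are $\Od$-equivariant. Since $\det(u_1,\dots,u_d)\det(v_1,\dots,v_d)=\det(u_i\cdot v_j)_{i,j}$, a determinant covariant of even weight is a linear combination of metric covariants.

\subsection{Moving frame method}

Let a matrix Lie group $G$ act on an invariant open set $\U\subset\lie$. A \textbf{moving frame} is a smooth map $\rho\colon\U\to G$ with $\rho(A\cdot\cc)=\rho(\cc)A^{-1}$ \cite{FO99}. Its existence forces all stabilizers on $\U$ to be trivial. It maps each orbit diffeomorphically onto $G$. Hence $\K=\rho^{-1}(\id)$ is a \textbf{cross-section}: a submanifold that meets each orbit transversally and exactly once, namely at $\rho(\cc)\cdot\cc$.

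\subsection{Algebraic groups and invariants}

Let $H=\GL_d(\C)$ act on a finite direct sum $W$ of tensor powers of $\C^d$ and of its dual, with the standard Hermitian norm. We use the following classical facts.

\begin{proposition}\label{prop:git}
\leavevmode
\begin{enumerate}
\item The invariant polynomials on $W$ are spanned by the complete contractions of tensor products of components. The equivariant polynomial maps $W\to\C^d$ are spanned by the contractions that leave one index free.
\item If $z\in W$ has minimal norm in $H\cdot z$, then $H\cdot z$ is closed.
\item Suppose that $H\cdot z$ is closed and that $z$ has trivial stabilizer. Then every point at which all invariant polynomials take the same values as at $z$ lies in $H\cdot z$. Moreover, every $u\in\C^d$ is the value at $z$ of an equivariant polynomial map $W\to\C^d$.
\end{enumerate}
\end{proposition}
\begin{proof}
Part i is the first fundamental theorem \cite{Wey46,PV94}, and part ii is due to Kempf and Ness \cite{KN79}.

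For iii, recall that invariants of a reductive group separate disjoint closed invariant sets \cite{PV94}. So if $z'$ has the same invariants as $z$, then $H\cdot z\subset\overline{H\cdot z'}$. The boundary of an orbit has dimension less than $\dim H=\dim H\cdot z$, hence $H\cdot z=H\cdot z'$. Next, the orbit map $H\to H\cdot z$ is an isomorphism of varieties, so $g\cdot z\mapsto gu$ is an equivariant regular map on a closed subvariety of $W$. Extend it to a polynomial map and apply the Reynolds operator.
\end{proof}

\section{The action of $\GL_d(\C)$ on the signature}\label{sec:complex}

In this section we show that the signature of a full path satisfies the hypotheses of Proposition~\ref{prop:git}.iii, once it is paired with a non-degenerate family of forms.

\subsection{Moments in one coordinate}

Let $Z$ be a $p$-rough path and $x_t=Z^1_t$ the first coordinate of its trace. Fix an integer $N>p$ and an interval $I=[-R,R]$ with $R>\max|x_t|$. For a non-empty word $w=w_1\cdots w_m$ and smooth functions $f_1,\dots,f_m$ on $I$, put
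\[
D_w(f_1,\dots,f_m)=\int_{0<t_1<\dots<t_m<1}f_1(x_{t_1})\,\mathrm dZ^{w_1}_{t_1}\cdots f_m(x_{t_m})\,\mathrm dZ^{w_m}_{t_m}.
\]
This is the coefficient of the word $1\cdots m$ in the signature of the rough path $(\int f_j(x)\,\mathrm dZ^{w_j})_{j\le m}$ in $\R^m$. By the properties listed in Section~\ref{ss:iis}, $D_w$ is multilinear and
\begin{equation}\label{eq:bound}
|D_w(f_1,\dots,f_m)|\le C_w\prod_{j=1}^m\|f_j\|_{C^N(I)}.
\end{equation}
We extend it multilinearly to complex-valued functions. Its \textbf{moments} are the numbers
\[
M_w(k)=D_w(x^{k_1},\dots,x^{k_m}),\qquad k\in\mathbb N_0^m.
\]
Writing $|k|=k_1+\dots+k_m$, they have the following property.
\begin{itemize}
\item[(M)] $M_w(k)$ is a linear combination of coefficients $\langle\IIS(Z),u\rangle$, where the words $u$ arise from $w$ by inserting exactly $|k|$ letters $1$.
\end{itemize}
For curves of finite length this follows by induction on $m$, since multiplying by $x_t$ shuffles in a letter $1$ and integrating against $\mathrm dZ^i$ appends the letter $i$. The linear combination does not depend on the curve, so (M) passes to the limit.

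\begin{lemma}\label{lem:cutoff}
Suppose that for each non-empty word $w$ only finitely many moments $M_w(k)$ are non-zero. Then the first coordinate of the trace of $Z^\red$ vanishes identically.
\end{lemma}
\begin{proof}
Fix $w$, and choose $K$ such that $M_w(k)=0$ for $|k|\ge K$. Suppose that some $f_j$ vanishes near $0$. Then $f_j/x^K$ is smooth, so $f_j$ is a limit in $C^N(I)$ of polynomials divisible by $x^K$. Approximating the other arguments by arbitrary polynomials, we obtain $D_w(f_1,\dots,f_m)=0$ from \eqref{eq:bound}.

Let $\varepsilon>0$, and let $\chi\colon\R\to[0,1]$ be smooth, supported in $[-\varepsilon,\varepsilon]$ and equal to $1$ near $0$. Expanding $1=\chi+(1-\chi)$ in each argument gives
\[
\langle\IIS(Z),w\rangle=D_w(1,\dots,1)=D_w(\chi,\dots,\chi)
\]
for every $w$. This says that $Y=\int\chi(x)\,\mathrm dZ$ has the same signature as $Z$. Its first coordinate is $Y^1_t=\int_0^{x_t}\chi(s)\,\mathrm ds$, so $|Y^1_t|\le\varepsilon$. Since $Z^\red$ is also the reduced representative of $Y$, Lemma~\ref{lem:image} gives the same bound for $Z^\red$. Now let $\varepsilon\to0$.
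\end{proof}

\begin{lemma}\label{lem:diag}
Let $Z$ be a full rough path.
\begin{enumerate}
\item If $B$ is a real symmetric matrix with a positive eigenvalue, then there is $n$ such that $\|e^{tB}\cdot S_n(Z)\|\to\infty$ as $t\to+\infty$.
\item A diagonal matrix in $\GL_d(\C)$ that fixes $\IIS(Z)$ is real.
\end{enumerate}
\end{lemma}
\begin{proof}
i. After an orthogonal change of coordinates, $B=\diag(b_1,\dots,b_d)$ with $b_1>0$. The matrix $e^{tB}$ multiplies the coefficient of a word $u$ by $e^{tb_u}$, where $b_u=\sum_jb_{u_j}$. If the claim fails, then $\langle\IIS(Z),u\rangle=0$ whenever $b_u>0$. By (M), $M_w(k)=0$ as soon as $b_w+|k|b_1>0$. Lemma~\ref{lem:cutoff} then contradicts fullness.

ii. Suppose that $\diag(\zeta_1,\dots,\zeta_d)$ fixes $\IIS(Z)$ and, after permuting coordinates, that $\zeta_1\notin\R$. Fix $w=w_1\cdots w_m$ and put $\zeta_w=\prod_j\zeta_{w_j}\ne0$. By (M),
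\begin{equation}\label{eq:zeta}
\zeta_w\,\zeta_1^{|k|}M_w(k)=M_w(k).
\end{equation}
For $\mu\in\R^m$ consider the entire function
\[
F(z)=D_w(e^{z\mu_1x},\dots,e^{z\mu_mx})=\sum_kM_w(k)\frac{\mu^k}{k!}z^{|k|}.
\]
The expansion is valid because the exponential series converges absolutely in $C^N(I)$. By \eqref{eq:bound} and \eqref{eq:zeta},
\[
|F(z)|\le C(1+|z|)^{mN}e^{c|\operatorname{Re}z|},\qquad F(z)=\zeta_wF(\zeta_1z).
\]
So $F$ has exponential type and is $O(|z|^{mN})$ on the two distinct lines $i\R$ and $i\zeta_1\R$.

These lines cut the plane into four closed sectors, each of angle less than $\pi$. In each of them the Phragmén--Lindelöf principle shows that $F(z)/(z-a)^{mN}$ is bounded, where $a$ is a point outside the sector. Hence $F$ is a polynomial of degree at most $mN$. Since this holds for all $\mu\in\R^m$, we have $M_w(k)=0$ for $|k|>mN$. Again Lemma~\ref{lem:cutoff} contradicts fullness.
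\end{proof}

\subsection{Stabilizers}

\begin{theorem}\label{thm:free}
Let $Z$ be a full rough path. For all sufficiently large $n$, the stabilizer of $(S_1(Z),\dots,S_n(Z))$ in $\GL_d(\C)$ is trivial.
\end{theorem}
\begin{proof}
These stabilizers form a decreasing chain of algebraic groups. So for large $n$ they equal the stabilizer $\Gamma$ of $\IIS(Z)$. We may assume that $Z$ is reduced.

We first show that $\Gamma_\R=\Gamma\cap\GL_d(\R)$ is trivial. For $g\in\Gamma_\R$ the path $gZ$ is reduced and $gZ\sim Z$. By Theorem~\ref{thm:BGLY}, $gZ_t=Z_{\sigma(t)}$ for an increasing homeomorphism $\sigma$ of $[0,1]$. Thus the closed group $\Gamma_\R$ preserves a compact set spanning $\R^d$. It is therefore compact and preserves a Euclidean norm. Let $\theta(t)$ be the $p$-th power of the $p$-variation of the trace on $[0,t]$ in this norm. Then
\[
\theta(\sigma(t))=\theta(t),\qquad\theta(t)\ge\theta(s)+|Z_t-Z_s|^p\quad\text{for }s\le t.
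\]
It follows that $gZ_t=Z_{\sigma(t)}=Z_t$ for all $t$, so $g=\id$.

The Lie algebra of $\Gamma$ is defined by real linear equations. A real solution $B$ gives $e^{tB}\in\Gamma_\R$ for all real $t$, so $B=0$. Hence $\Gamma$ is finite. It is closed under complex conjugation, so the positive definite matrix $Q=\sum_{g\in\Gamma}g^*g$ is real. Replacing $Z$ by $Q^{1/2}Z$, we may assume that $\Gamma$ consists of unitary matrices.

Let $g\in\Gamma$. Then $h=\bar g^{-1}g=g^\top g$ lies in $\Gamma$ and is symmetric and unitary. Its real and imaginary parts are symmetric, and they commute because $h\bar h=\id$. So $h$ is diagonal in a real orthonormal basis. By Lemma~\ref{lem:diag}.ii it is real, hence $h=\id$. This means that $g$ is real, hence $g=\id$.
\end{proof}

\subsection{Closed orbits}

Let $\Omega$ be a family of forms of positive degree on $\R^d$. Its \textbf{radical} is the subspace of all $u$ such that every $\omega\in\Omega$ vanishes whenever one of its arguments equals $u$. Matrices act on forms by $(g\cdot\omega)(u_1,\dots,u_n)=\omega(g^{-1}u_1,\dots,g^{-1}u_n)$.

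Given $Z$ and $\Omega$, let $(z_\alpha)$ be the family consisting of the tensors $S_n(Z)$, $n\ge1$, and the members of $\Omega$. For a finite set $E$ of indices put $z_E=(z_\alpha)_{\alpha\in E}$. The passage from real to complex orbits in the next proof is standard, see \cite{RS90}.

\begin{theorem}\label{thm:closed}
Let $Z$ be a full rough path and let $\Omega$ have zero radical. There is a finite set $E_0$ such that, for every finite $E\supset E_0$, the point $z_E$ has trivial stabilizer and closed orbit under $\GL_d(\C)$.
\end{theorem}
\begin{proof}
Let $B$ be real symmetric with $\|B\|=1$. We claim that $\|e^{tB}\cdot z_\alpha\|\to\infty$ as $t\to+\infty$ for some $\alpha$. If $B$ has a positive eigenvalue, this is Lemma~\ref{lem:diag}.i. Otherwise take an orthonormal eigenbasis $u_1,\dots,u_d$ with eigenvalues $b_i\le0$ and $b_1<0$. Since $u_1$ is not in the radical, there is a non-zero coefficient $\omega(u_{i_1},\dots,u_{i_n})$ with $\omega\in\Omega$ and some $i_j=1$. The matrix $e^{tB}$ multiplies it by $\exp(-t\sum_jb_{i_j})$, which proves the claim.

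So for each such $B$ there are $\alpha$ and $t>0$ with
\[
\|e^{tB}\cdot z_\alpha\|^2>\|z_\alpha\|^2+1.
\]
This is an open condition on $B$. By compactness finitely many pairs $(\alpha,t)$ suffice, say with $t\le T$. Let $E_0$ contain these $\alpha$ and enough levels of the signature for Theorem~\ref{thm:free} to apply. For $E\supset E_0$ the stabilizer of $z_E$ is then trivial.

The function $s\mapsto\|e^{sB}\cdot z_\alpha\|^2$ is a non-negative combination of exponentials, hence convex. Therefore $\|e^{sB}\cdot z_E\|^2\ge s/T$ for all $s\ge T$ and $\|B\|=1$. By the polar decomposition, the norm attains its minimum on $\GL_d(\R)\cdot z_E$ at some real point $y$.

Write a Hermitian matrix as $B+iC$, with $B$ real symmetric and $C$ real. The function $t\mapsto\|e^{t(B+iC)}\cdot y\|^2$ is again convex. In terms of the Lie algebra action, its derivative at $0$ is
\[
2\operatorname{Re}\langle(B+iC)\cdot y,y\rangle=2\langle B\cdot y,y\rangle=0.
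\]
The first equality holds because $y$ is real, and the second because $y$ is minimal in its real orbit. By the complex polar decomposition, $y$ has minimal norm in $\GL_d(\C)\cdot z_E$. This orbit is closed by Proposition~\ref{prop:git}.ii.
\end{proof}

\section{Moving frames on $\lie$}\label{sec:frames}

\subsection{Moving frames for $\GL_d(\R)$}

\begin{proposition}\label{prop:span}
Let $Z$ be a full rough path. There is an even $k\ge2$ such that some determinant invariant of weight $k$ is non-zero at $Z$, and the values at $Z$ of the determinant covariants of weight $k$ span $\R^d$.
\end{proposition}
\begin{proof}
Apply Theorem~\ref{thm:closed} with $\Omega=\{\det^{\otimes2}\}$. The orbit of $z_E$ does not contain $0$. By Proposition~\ref{prop:git}, some complete contraction of positive degree is non-zero at $z_E$. By \eqref{eq:shuffle}, it is a linear combination of determinant invariants of an even weight $a\ge2$. So one of these, $\psi$, is non-zero at $Z$.

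Now apply Theorem~\ref{thm:closed} with $\Omega=\{\det^{\otimes a}\}$. By Proposition~\ref{prop:git}, the contractions of $z_E$ with one free index span $\C^d$. By \eqref{eq:shuffle}, they are linear combinations of determinant covariants whose weights are multiples of $a$. Choose $d$ of these, $\phi_1,\dots,\phi_d$, whose values at $Z$ form a basis, and let $al_1,\dots,al_d$ be their weights. Put $l=\max(1,l_1,\dots,l_d)$ and $k=al$. Then $\psi^l$ and the $\psi^{l-l_j}\phi_j$ are linear combinations of determinant invariants and covariants of weight $k$, and the claim follows.
\end{proof}

Let $\psi$ be a determinant invariant of weight $k$, and let $\Phi$ be a $d\times d$ matrix whose columns are determinant covariants of the same weight. They involve only the levels $kd$ and $kd+1$ of the signature. For $n\ge kd+1$ put
\begin{equation}\label{eq:frame}
\U=\{\cc\in\lie:\psi(\cc)\det\Phi(\cc)\ne0\},\qquad\varrho(\cc)=\psi(\cc)\,\Phi(\cc)^{-1}.
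\end{equation}

\begin{theorem}\label{thm:GL}
The map $\varrho$ is a rational moving frame for $\GL_d(\R)$ on $\U$, with cross-section $\K=\{\cc\in\U:\Phi(\cc)=\psi(\cc)\id\}$. Moreover:
\begin{enumerate}
\item Every full rough path lies in one of the sets \eqref{eq:frame}. A curve that is not full lies in the domain of no moving frame for $\GL_d(\R)$ or $\Od$.
\item Let $Z$ lie in $\U$, let $Y$ be a rough path, and let $G\subset\GL_d(\R)$ be any subgroup. Then $Y\sim AZ$ for some $A\in G$ if and only if $Y$ lies in $\U$,
\[
\varrho(Y)Y\sim\varrho(Z)Z\qquad\text{and}\qquad\varrho(Y)^{-1}\varrho(Z)\in G.
\]
\end{enumerate}
\end{theorem}
\begin{proof}
By \eqref{eq:weight}, $\U$ is invariant and $\varrho(A\cdot\cc)=\varrho(\cc)A^{-1}$. The first claim of i is Proposition~\ref{prop:span}. The signature of a curve that is not full is fixed by the reflection in a hyperplane containing its span, which gives the second claim.

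If $Y\sim AZ$, then $Y$ lies in $\U$ and $\varrho(Y)=\varrho(Z)A^{-1}$, so the conditions in ii hold. Conversely, under these conditions take $A=\varrho(Y)^{-1}\varrho(Z)$.
\end{proof}

\subsection{An orthogonal normal form for every curve}

As in \cite{DPRT20}, identify the first two levels of the log-signature with a vector $v$ and a skew-symmetric matrix $M$. Fix a sequence $\phi_1,\phi_2,\dots$ of $\R^d$-valued, $\Od$-equivariant polynomials in the log-signature that begins with
\[
v,\ Mv,\ \dots,\ M^{d-1}v
\]
and contains all metric covariants.

Given $Z$, apply the Gram--Schmidt process to $\phi_1(Z),\phi_2(Z),\dots$, skipping each vector that depends linearly on its predecessors. This yields orthonormal vectors $q_1,\dots,q_r$, with $0\le r\le d$. With $e_1,\dots,e_d$ the standard basis, put
\[
\rho(Z)=\sum_{i=1}^re_{d+1-i}\,q_i^\top.
\]

\begin{theorem}\label{thm:O}
For every curve $Z$, the vectors $q_1,\dots,q_r$ form a basis of $\spn Z$. For any two curves $Z$ and $Y$,
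\[
\IIS(\rho(Z)Z)=\IIS(\rho(Y)Y)\quad\Longleftrightarrow\quad Y\sim AZ\text{ for some }A\in\Od.
\]
The same holds for full rough paths.
\end{theorem}
\begin{proof}
Let $U=\spn Z$. In both cases we may regard $Z$ as a full path in $U$. The reflection with fixed space $U$ fixes $\IIS(Z)$, so every $\phi_j(Z)$ lies in $U$. Since $S_n(Z)\in U^{\otimes n}$, a metric covariant has the same value whether it is computed in $\R^d$ or in the Euclidean space $U$. If $U\ne0$, Proposition~\ref{prop:span} shows that the determinant covariants of even weight, formed in $U$, span $U$. They are linear combinations of metric covariants, so the $q_i$ form a basis of $U$.

For $A\in\Od$ we have $\phi_j(AZ)=A\phi_j(Z)$. The same indices are therefore skipped for $Z$ and $AZ$, and $\rho(AZ)=\rho(Z)A^{-1}$. This gives the implication from right to left.

Conversely, $\rho(Z)$ is isometric on $U$, so it agrees on $U$ with some $A_Z\in\Od$. Thus $\rho(Z)Z\sim A_ZZ$, and likewise $\rho(Y)Y\sim A_YY$. If the two signatures agree, then $Y\sim A_Y^{-1}A_ZZ$.
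\end{proof}

The same construction gives frames at any fixed truncation level $n$. Evaluate the $\phi_j$ on $\lie$ by setting all higher levels of the log-signature to zero. For $J=\{j_1<\dots<j_d\}$, let $\U_J\subset\lie$ be the Zariski-open set on which $\phi_{j_1},\dots,\phi_{j_d}$ are linearly independent. Orthonormalizing them as above defines a moving frame $\rho_J\colon\U_J\to\Od$. A standard averaging argument shows that these frames reach every point at which a frame can exist.

\begin{proposition}
For each $n$, the set of points of $\lie$ with trivial stabilizer in $\Od$ is a finite union of sets $\U_J$.
\end{proposition}
\begin{proof}
Stabilizers are trivial on each $\U_J$. Conversely, let $\cc$ have trivial stabilizer. The map $A\cdot\cc\mapsto A$ is continuous on a compact set. So there is a matrix-valued polynomial $P$ with $\|P(A\cdot\cc)-A\|<1$ in operator norm for all $A\in\Od$. By \eqref{eq:shuffle}, $P(\cc')$ is a linear function of finitely many levels of $\exp(\cc')$. The same is true of the Haar average $\int A^{-1}P(A\cdot\cc')\,\mathrm dA$, which is equivariant and is invertible at $\cc'=\cc$. By the first fundamental theorem for $\Od$ \cite{Wey46}, its columns are linear combinations of metric covariants. Hence $\cc$ lies in some $\U_J$. Finitely many $J$ suffice because the Zariski topology is Noetherian.
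\end{proof}

\subsection{Polynomial invariants}

Fix $J$. Let $\Delta_i$ be the Gram determinant of $\phi_{j_1},\dots,\phi_{j_i}$, with $\Delta_0=1$, and put
\[
\ell_i=\sqrt{\Delta_{i-1}\Delta_i},\qquad\lambda=\diag(\ell_d,\dots,\ell_1),\qquad\hat\cc=\lambda(\cc)\rho_J(\cc)\cdot\cc.
\]
In \cite{DPRT20} a frame $\rho$ is called \textbf{almost-polynomial} if there is an invariant function $\lambda$, with values in the invertible diagonal matrices, such that $\lambda\rho$ is polynomial and $\lambda(\cc)$ is a function of $\lambda(\cc)\rho(\cc)\cdot\cc$. The description of their frame in part ii below is a QR decomposition, as announced in \cite{Pre22}.

\begin{proposition}
\leavevmode
\begin{enumerate}
\item The $\Delta_i$ and the coordinates of $\hat\cc$ are polynomial invariants that separate the orbits in $\U_J$.
\item For $J=\{1,\dots,d\}$, the frame $\rho_J$ agrees with the frame $\rho_d$ of \cite[Theorem 4.3]{DPRT20} on the domain of the latter. The frame $\rho_d$ is almost-polynomial for every $d$, as predicted in \cite[Conjecture 4.11]{DPRT20}.
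\end{enumerate}
\end{proposition}
\begin{proof}
i. The component of $\phi_{j_i}$ orthogonal to $\phi_{j_1},\dots,\phi_{j_{i-1}}$ is $a_iq_i$, where $a_i=\sqrt{\Delta_i/\Delta_{i-1}}$. By Cramer's rule, $\Delta_{i-1}a_iq_i=\ell_iq_i$ is polynomial. So $\lambda\rho_J$ is polynomial. The listed invariants determine $\lambda$, and hence the point $\rho_J(\cc)\cdot\cc=\lambda^{-1}\cdot\hat\cc$ of the cross-section.

ii. On the cross-section of \cite{DPRT20} we have $v=c_de_d$ with $c_d>0$, and $M$ is tridiagonal with positive entries $c_{i(i+1)}$ above the diagonal. By induction,
\[
M^{i-1}v\in c_d\,c_{(d-1)d}\cdots c_{(d-i+1)(d-i+2)}\,e_{d+1-i}+\spn\{e_{d+2-i},\dots,e_d\}.
\]
Thus $\rho_J=\id$ there, and $\rho_J=\rho_d$ by equivariance. The same formula shows that $c_d=a_1$ and $c_{(d-i)(d-i+1)}=a_{i+1}/a_i$ on the cross-section. Therefore
\[
\hat c_d=\ell_1a_1=\Delta_1,\qquad\hat c_{(d-i)(d-i+1)}=\ell_i\ell_{i+1}\frac{a_{i+1}}{a_i}=\Delta_{i-1}\Delta_{i+1}\quad(1\le i<d).
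\]
These equations determine $\Delta_1,\dots,\Delta_d$ recursively, so $\lambda$ is a function of $\hat\cc$.
\end{proof}

\section{The Diehl--Reizenstein conjecture}\label{sec:DR}

\subsection{Arbitrary linear groups}

Let $G\subset\GL_d(\R)$ be any subgroup. For a subspace $U\subset\R^d$, let $\rad_GU\subset U$ be the radical of the family $(\omega|_U)_{\omega\in\Omega_G}$. A \textbf{$G$-isometry} between two subspaces is a linear bijection $A\colon U\to U'$ such that
\[
\omega(Au_1,\dots,Au_n)=\omega(u_1,\dots,u_n)\qquad\text{for all }\omega\in\Omega_G\text{ and }u_j\in U.
\]
We encode $G$ by its invariant forms and let the general linear group act on the path and the forms together. For this reason $G$ need not be reductive, algebraic or closed.

\begin{proposition}\label{prop:iso}
Let $U,U'\subset\R^d$ be subspaces with $\rad_GU=0$ and $\dim U'\le\dim U$. Let $Z$ be a full rough path in $U$ and $Y$ a rough path in $U'$. Then $Z\equiv_GY$ if and only if $Y\sim AZ$ for a $G$-isometry $A\colon U\to U'$. The isometry is unique.
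\end{proposition}
\begin{proof}
Sufficiency follows from the definitions, and uniqueness from Theorem~\ref{thm:free}. For necessity we may assume $U\ne0$. Choose linear maps $\iota\colon U'\to U$ and $\pi\colon U\to U'$ with $\pi\iota=\id$. Consider two families of real tensors over $U$ with the same index set,
\[
z=\bigl((S_n(Z))_{n\ge1},\,(\omega|_U)_{\omega\in\Omega_G}\bigr),\qquad
z'=\bigl((S_n(\iota Y))_{n\ge1},\,(\pi^*\omega)_{\omega\in\Omega_G}\bigr).
\]

A complete contraction pairs a tensor product of signature levels with a permuted tensor product of forms. By \eqref{eq:shuffle} and the closure properties of $\Omega_G$, its value at $z$ is $\omega(Z)$ for an $\omega\in\Omega_G$ that depends only on the contraction. Since $\pi\iota=\id$, its value at $z'$ is $\omega(Y)$. By Proposition~\ref{prop:git}.i, $z_E$ and $z'_E$ therefore have the same $\GL(U\otimes\C)$-invariants for every finite $E$.

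Take $E_0$ from Theorem~\ref{thm:closed}. By Proposition~\ref{prop:git}.iii, for each finite $E\supset E_0$ there is $g_E\in\GL(U\otimes\C)$ with $g_E\cdot z_E=z'_E$. All the $g_E$ and their complex conjugates send $z_{E_0}$ to $z'_{E_0}$. As $z_{E_0}$ has trivial stabilizer, they are all equal to one real map $g$. Thus $g\cdot z=z'$.

Put $A=\pi g$. Then $A\cdot\IIS(Z)=\pi\iota\cdot\IIS(Y)=\IIS(Y)$, and $A^*\omega=g^*\pi^*\omega=\omega|_U$ for all $\omega\in\Omega_G$. The last identity gives $\ker A\subset\rad_GU=0$. Since $\dim U'\le\dim U$, the map $A$ is bijective.
\end{proof}

Every curve can be brought into this situation without changing its invariants. Let $Z$ be a reduced curve and $U=\spn Z$. If $\rad_GU\ne0$, choose a projection $P\colon U\to U$ with kernel $\rad_GU$, and replace $Z$ by $(PZ)^\red$. Since $P^*(\omega|_U)=\omega|_U$ for $\omega\in\Omega_G$, the $G$-invariants are unchanged. By Lemma~\ref{lem:image} the dimension of the span drops. After at most $d$ steps we reach a reduced curve $Z^\circ\equiv_GZ$ with $\rad_G\spn Z^\circ=0$. We call it a \textbf{$G$-core} of $Z$, and of every curve equivalent to $Z$.

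\begin{theorem}\label{thm:core}
Let $G\subset\GL_d(\R)$ be any subgroup, and let $Z,Y$ be any curves, with $G$-cores $Z^\circ,Y^\circ$. Then $Z\equiv_GY$ if and only if there is a $G$-isometry $A\colon\spn Z^\circ\to\spn Y^\circ$ with $Y^\circ\sim AZ^\circ$. In particular, the core of a curve is unique up to $G$-isometry and reparametrization.
\end{theorem}
\begin{proof}
We have $Z\equiv_GY$ if and only if $Z^\circ\equiv_GY^\circ$. By symmetry we may assume $\dim\spn Y^\circ\le\dim\spn Z^\circ$. Now apply Proposition~\ref{prop:iso}.
\end{proof}

\begin{example}
Let $G$ be the isometry group of a non-degenerate symmetric or skew-symmetric bilinear form. By the first fundamental theorem \cite{Wey46}, this form generates $\Omega_G$, so $\rad_GU=U\cap U^\perp$. By Witt's theorem every $G$-isometry extends to an element of $G$. Thus two curves have the same invariants exactly when their cores lie in one $G$-orbit, up to reparametrization.

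Several projections may be needed. Take a symplectic basis $e_1,f_1,e_2,f_2$ of $\R^4$ and the piecewise linear curve with steps $e_1,e_2,-e_1,f_1$. The radical of its span is $\R e_2$. Projecting it away and reducing leaves the segment $f_1$, whose span is isotropic. So the core is constant, and all symplectic invariants of positive degree vanish on this curve.
\end{example}

\subsection{Volume-preserving groups}

Let $\widehat G\supset G$ be the group of all matrices in $\GL_d(\R)$ that preserve every form in $\Omega_G$. We have $\widehat G=G$ exactly when $G$ is the stabilizer of some set of forms. Examples are $\SL_d(\R)$, $\mathrm O(r,s)$, $\mathrm{SO}(r,s)$ and $\mathrm{Sp}_{2m}(\R)$.

\begin{theorem}\label{thm:DR}
Let $G\subset\GL_d(\R)$ be a group of matrices of determinant $\pm1$.
\begin{enumerate}
\item Let $Z$ be a full rough path and $Y$ any rough path. Then $Z\equiv_GY$ if and only if $Y\sim AZ$ for some $A\in\widehat G$, and this $A$ is unique. Hence the Diehl--Reizenstein conjecture holds at every full path if $\widehat G=G$, and fails at every full path otherwise.
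\item If $G$ is the group of real points of a reductive algebraic subgroup $H\subset\GL_d(\C)$ and is Zariski dense in $H$, then $\widehat G=G$.
\item The conjecture holds for all curves if and only if $G$ is compact.
\end{enumerate}
\end{theorem}
\begin{proof}
i. Since $\det^{\otimes2}\in\Omega_G$, we have $\rad_G\R^d=0$. Apply Proposition~\ref{prop:iso} with $U=U'=\R^d$. If $A\in\widehat G\setminus G$, then $AZ\equiv_GZ$, and by uniqueness $AZ$ is not equivalent to $gZ$ for any $g\in G$.

ii. As $\det^2=1$ on $H$, the group $H$ is closed in the space of all complex matrices. Let $A\in\GL_d(\R)\setminus G$. Then $H$ and $HA$ are disjoint closed orbits for left multiplication by $H$. So there is an $H$-invariant polynomial $f$ with $f(A)\ne f(\id)$, and we may take it homogeneous in each column. By polarization, $f(X)=\omega(Xe_{i_1},\dots,Xe_{i_n})$ for a complex $H$-invariant multilinear form $\omega$. The real and imaginary parts of $\omega$ on $\R^d$ lie in $\Omega_G$, and $A$ fails to preserve one of them.

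iii. Suppose that $G$ is unbounded. Choose $g_k\in G$ with $\|g_k\|\to\infty$ and $g_k/\|g_k\|\to B\ne0$, and choose $u$ with $Bu\ne0$. For $\omega\in\Omega_G$ of degree $n$,
\[
\omega(Bu,\dots,Bu)=\lim_k\|g_k\|^{-n}\omega(u,\dots,u)=0.
\]
So the segment $t\mapsto tBu$ has the same invariants as the constant curve, and the conjecture fails. If $G$ is bounded but not closed, then $\widehat G\supset\overline G\ne G$, and it fails by i.

The compact case is the result of Diehl, Lyons, Ni and Preiß reported in \cite{DPRT20}; we include the usual argument. Let $Z\equiv_GY$. Suppose that the $G$-orbits of their signatures, truncated at level $n$, are disjoint. Then some polynomial is positive on one orbit and negative on the other. By \eqref{eq:shuffle} it is a linear function of the signature, and its Haar average contradicts $Z\equiv_GY$. So the compact sets $\{A\in G:A\cdot S_j(Z)=S_j(Y)\text{ for }j\le n\}$ are non-empty. They are nested, and therefore have a common point.
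\end{proof}

For the special linear group we obtain the following complete answer. It includes a determinant test for lying in a hyperplane, a question which we believe is due to Preiß.

\begin{corollary}\label{cor:SL}
Two curves $Z,Y$ have the same $\SL_d(\R)$-invariants if and only if either $Y\sim AZ$ for some $A\in\SL_d(\R)$, or neither curve is full. A curve is tree-like equivalent to a curve in a hyperplane if and only if all its determinant invariants of positive weight vanish.
\end{corollary}
\begin{proof}
If one of the curves is full, apply Theorem~\ref{thm:DR}.i. A reduced curve $Z$ that is not full lies in a hyperplane. For each $s>0$, some matrix in $\SL_d(\R)$ acts on this hyperplane as multiplication by $s$. So $\omega(Z)=s^n\omega(Z)$ for every invariant form of degree $n\ge1$, that is, $\omega(Z)=0$. This proves the first claim. Together with Proposition~\ref{prop:span} it proves the second.
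\end{proof}

\section{Invariants of planar paths}\label{sec:planar}

In this section $d=2$. The first example illustrates the new frames, and the others show the limits of the results.

\begin{example}[Closed curves]
The frame of \cite{DPRT20} is undefined for closed curves, since $v=0$. The third level of the log-signature can be written as $[u,[e_1,e_2]]$ for a unique $u\in\R^2$, and a matrix $A$ sends $u$ to $(\det A)Au$. So $c_{12}u$ and $M(c_{12}u)$ are $\mathrm O_2(\R)$-equivariant, and may be placed directly after $v,Mv$ in the sequence $(\phi_j)$. They are independent when $c_{12}\ne0$ and $u\ne0$.

For a unit circle through the origin with centre $a$, traversed anticlockwise, $c_{12}=\pi$ and $u=\pi a$. The frame moves the centre to $e_2$.
\end{example}

\begin{example}[The level depends on the curve]\label{ex:level}
For each $n\ge1$, Chow's theorem \cite[Theorem 7.28]{FV10} gives a curve whose log-signature vanishes up to level $n$ but not at level $n+1$. This curve is full, because a closed curve in a line has trivial signature. So no fixed level works for all full curves in Theorems~\ref{thm:free} and~\ref{thm:GL}.
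\end{example}

\begin{example}[One chart is not enough]
For $s\in[0,\pi]$, the curves $Z^s_t=(t,\,t^2\cos s+t^3\sin s)$ are injective and span the plane, so they are full. We have $Z^\pi=\diag(1,-1)Z^0$. If an equivariant frame were defined and continuous along this family, its determinant would change sign without vanishing. Hence there is no continuous frame on all full curves, either for $\mathrm O_2(\R)$ or for $\GL_2(\R)$.
\end{example}

\begin{example}[The threshold $p=2$]\label{ex:rough}
Consider the $2$-rough paths $Z\colon t\mapsto\exp(t[e_1,e_2])$ and $Y\colon t\mapsto\exp(te_1+t[e_1,e_2])$. Neither is full. Both have non-zero area, so neither is equivalent to a rough path in a line. As $s\to0$,
\[
\diag(s,s^{-1})\cdot\IIS(Y)=\exp(se_1+[e_1,e_2])\longrightarrow\exp([e_1,e_2])=\IIS(Z).
\]
Thus $Z$ and $Y$ have the same $\SL_2(\R)$-invariants, although no matrix maps $S_1(Z)=0$ to $S_1(Y)=e_1$. Moreover $-\id$ fixes $\IIS(Z)$, so $\rho(Z)=0$, and the orthogonal normal form does not distinguish $Z$ from the constant path.

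Consequently Theorems~\ref{thm:O} and~\ref{thm:core} and Corollary~\ref{cor:SL} do not extend to all rough paths with $p=2$. In Theorem~\ref{thm:DR}.i, fullness of a rough path cannot be weakened to the condition that its signature is not supported on a proper subspace.
\end{example}

\section{Discussion and open problems}\label{sec:discussion}

For curves, Theorem~\ref{thm:core} describes exactly the information contained in the signature invariants of any linear group. The frames of Section~\ref{sec:frames} recover the transformation between two equivalent full curves. We close with two questions that we have not answered.

The first concerns the level. At a full path, a search through the covariants terminates, but our proof gives no bound on its length. Example~\ref{ex:level} rules out a bound in terms of $d$ alone. For piecewise linear curves with $m$ segments the invariants are polynomials in the steps, so finitely many of them suffice by Hilbert's basis theorem. It would be useful to know whether the required level grows polynomially in $m$ and $d$.

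The second concerns rough paths that are not full. For $p\ge2$, a path can have non-trivial area in directions that its reduced trace does not visit, and projections no longer account for all degenerations. A classification in this range would have to include the paths $t\mapsto\exp(tL)$ for arbitrary Lie polynomials $L$, and with them the orbit structure of the free nilpotent Lie algebras.

\end{document}
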